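# THREE LAWS FOR THE SURFACE ERROR IN A NOISY CUTTING PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of a turned surface depends on how the cutting process responds to random disturbances. We consider the one degree-of-freedom model of Lipski and co-workers, with regeneration, dry friction, contact loss and white noise of intensity $D$. Their simulations suggested that the surface error grows as $\sqrt D$ for weak noise and as $D$ for stronger noise. We prove matching upper and lower bounds for the full non-smooth delay equation, uniformly in the noise level and the revolution time $\Delta t$. There are three laws: the error grows first as $\sqrt D$, then as $D$, and finally as $\sqrt{D\Delta t}$. The last two require no stability assumption. For the first we also obtain the exact coefficient and a remainder bound.

## 1. INTRODUCTION

Predicting the shape error of a machined surface is a basic problem of manufacturing. Grabec [1] showed that nonlinear cutting forces can generate chaos, and Wiercigroch and Cheng [2] added random properties of the material. Lipski and co-workers [3] represented a rough workpiece by white noise in a regenerative turning model. From simulations at one spindle speed they concluded that the standard deviation $\sigma_y$ of the surface scales as $\sqrt D$ at low noise levels and as $D$ at higher ones.

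Later, Buckwar and others [4] described how noise amplifies vibrations below the chatter threshold. Sykora and Bachrathy [5] developed a numerical method for the stationary moments of linear stochastic delay equations and applied it to surface quality. On the nonlinear side, Dombovari, Wilson and Stepan [6] and Yan with co-workers [7] estimated the regions where steady cutting coexists with chatter. Because of such coexistence, linear stability alone does not justify even the weak-noise law for a stationary process.

Küchler and Mensch [8] calculated stationary covariances for a linear delay equation, and Butkovsky and Scheutzow [9] gave criteria for invariant measures of nonlinear ones. De Gennes [10] found a velocity distribution of width proportional to the noise intensity for a particle with dry friction and no delay. To our knowledge, no earlier work determines the dependence of $\sigma_y$ on $D$ when delay, sticking and contact loss act together.

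Here we determine it for the model and material parameters of [3]. Let $p$ be the natural frequency and $v_0$ the cutting velocity. We prove that, for all $D>0$ and $\Delta t\ge1/p$,

$$
\sigma_y\asymp\begin{cases}\sqrt{D/p},& D\le v_0^2/p,\\ D/v_0,& v_0^2/p\le D\le v_0^2\Delta t,\\ \sqrt{D\Delta t},& D\ge v_0^2\Delta t.\end{cases}\tag{1}
$$

The sign $\asymp$ means that the ratio of the two sides lies between positive constants independent of $D$ and $\Delta t$.

## 2. DETERMINISTIC MODEL OF TURNING

The displacement $y$ normal to the machined surface satisfies [3]

$$
\ddot y+2\tilde n\dot y+p^2y=\frac Km\big[1+c_2(|v_f|-1)^2\big]\Big[1+c_3\Big(\frac h{h_0}-1\Big)^2\Big]\frac{h_+}{h_0}\,\mathrm{Sgn}(v_f).
$$

Here $h=h_0+y(t-\Delta t)-y(t)$ is the cutting depth, $h_+=\max(h,0)$, and $v_f=1-\dot y/v_0$. The force formula of [3] divides the dimensionless $v_f$ by $v_0$ a second time, which we treat as a misprint. Sticking is included through Filippov's convention $\mathrm{Sgn}(0)=[-1,1]$.

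We use the time $s=pt$, the variables $q=py/v_0+\beta$ and $w=\dot y/v_0-1$, and the parameters

$$
\beta=\frac{2\tilde n}{p},\qquad f=\frac{K}{mpv_0},\qquad \varepsilon=\frac{v_0}{ph_0},\qquad \mu=f\varepsilon,\qquad T=p\Delta t\ge1 .
$$

A subscript $T$ denotes the previous pass, as in $q_T(s)=q(s-T)$. The model becomes

$$
dq=w\,ds+dB,\qquad w'=-q-\beta w-F,\tag{2}
$$

$$
F\in fG(q_T-q)\big[1+c_2(|w|-1)^2\big]\mathrm{Sgn}(w),\qquad G(\xi)=(1+\varepsilon\xi)_+(1+c_3\varepsilon^2\xi^2).
$$

Without noise, $B(s)=s$. Note that $Fw\ge0$, and that $F=0$ when $q\ge q_T+1/\varepsilon$. We put $R=(q^2+w^2)^{1/2}$.

Unless stated otherwise, $\beta,f,\varepsilon,c_3>0$ and $c_2\ge0$ are arbitrary. Positive constants $c,C$ may depend on them, but never on $T$ or the noise level. The data of [3] are $p=785$ rad/s, $2\tilde n=190$ s$^{-1}$, $m=12.1$ kg, $K=620$ N, $h_0=1.5$ mm and $v_0=0.1$ m/s, so that

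$$
\beta\approx0.24204,\quad f\approx0.65273,\quad\varepsilon\approx0.084926,\quad\mu\approx0.055434,\quad c_2=0.5,\quad c_3=1.55.\tag{3}
$$

**Lemma 1.** *For any continuous $B$ with $B(0)=0$, Eq. (2) has a unique global solution, depending continuously on $B$ and on the initial history. On an interval $[0,\ell]$ put*

$$
q_0=q(0),\qquad z=q-B,\qquad N=\sup|B|,\qquad J=\sup_s\Big|\int_0^s w\Big|.
$$

*Then:*

*(i) $(z^2+w^2)^{1/2}\le R(0)+sN$.*

*(ii) $J(|q_0|^k+J^k)\le C\big(\int_0^\ell|q|^k|w|\,ds+N^{k+1}\big)$ for $k=1,2$.*

*(iii) If $F=0$ on a subinterval of length $\tau$, then $|q_0|\le N+C_\tau J$.*

*Proof.* We have $z'=w$ and $\frac12(z^2+w^2)'\le|B||w|$, which gives (i).

On each interval of length $T$ the function $q_T$ is known. The inclusion for $(z,w)$ is upper semicontinuous with compact convex values, so local solutions exist and uniform limits of solutions are solutions [11]. Blow-up is excluded by (i). Since $\mathrm{Sgn}$ is monotone, $G\ge0$ and the other factors are locally Lipschitz, Gronwall's inequality for the squared difference of two solutions gives uniqueness and continuous dependence.

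For (ii), the range of $z$ contains an interval of length $J$ with endpoint $q_0$. The integral in (ii) is at least the integral of $(|\zeta|-N)_+^k$ over this interval. The integrand is at least $|\zeta/2|^k$ outside $[-2N,2N]$, and on a quarter of the interval $|\zeta|\ge\frac12\max(|q_0|,J/2)$. This proves (ii).

For (iii), take a smooth $g\ge0$ of integral one, supported inside the subinterval. There $z''+\beta z'=-q$, so $\int gq=-\int(z-q_0)(g''-\beta g')$. Also $|q-q_0|\le N+J$. ∎

Steady cutting corresponds to $x=u=0$, where $x=q-\beta-f$ and $u=1+w$. To exclude chatter uniformly in $T$, we treat successive passes as separate functions. A *chain* is a sequence $(x_k,u_k)$, $k\ge0$, defined for all real $s$, in which each member solves the noise-free equation with $x_{k+1}$ in place of $x_T$.

**Lemma 2.** *For the parameters (3), every uniformly bounded chain is zero.*

*Proof.* Put $X=\max(0,\sup x_k)$, $Y=\max(0,-\inf x_k)$ and $Z=X+Y$, with extrema over $k$ and $s$. By shifting and using the Arzelà–Ascoli theorem, we may assume that whichever non-zero extremum we are considering is attained. We follow the motion backwards from it for as long as the velocity keeps its sign. We regard $e=u^2/2$ as a function of the distance travelled. It tends to zero at both ends of this swing, whose length is at most $Z$.

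*The minimum.* Let $Y>0$ and $\xi=x+Y$. Since $G\ge1-\varepsilon\xi$,

$$
e'\ge Y-(1+\mu)\xi+\beta\sqrt{2e}+fGe.\tag{4}
$$

Equality without the last term describes a half-oscillation $e_1$ of a linear oscillator. Its length is

$$
\xi_1=\frac{1+\exp(\pi\beta/2\Omega)}{1+\mu}\,Y\in[2.32Y,\,2.33Y],\qquad \Omega^2=1+\mu-\beta^2/4 .
$$

Comparing first with a slightly smaller $Y$ and passing to the limit gives $e\ge e_1$. Hence $X\ge1.32Y$.

Suppose also that $X\le1.15$. Then $Y\le0.872$, $Z\le2.025$ and $fG\ge0.54$. As $e_1\ge(Y\xi-(1+\mu)\xi^2/2)_+$, integration of the last term of (4) gives

$$e(\xi_1)\ge0.36\,Y^3/(1+\mu)^2\ge0.32Y^3.$$

Over a further distance $0.19Y^2$ we have $\xi\le2.5Y$ and $e'\ge-1.64Y$, so $e$ stays positive. Thus

$$
Z\ge2.32Y+0.19Y^2\qquad\text{if }X\le1.15.\tag{5}
$$

*The maximum.* Let $X>0$ and $\xi=X-x$. Now $e'=X-\xi+\beta u+f+F$. For $u>1$ this is at least $X-\xi+f$. For $0<u\le1$ we use $u\ge u^2$ and, since $G$ is nondecreasing,

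$$-F\le f+fu^2/2+1.5f(G(\xi)-1).$$

We have $f/2-\beta\le0.085$, and $1.5f(G(\xi)-1)\le0.11\xi$ for $\xi\le2.025$. In this range of $\xi$, therefore,

$$
e'\ge X-1.11\xi-0.17\min(e,1/2).\tag{6}
$$

If $X>1.15$, Eq. (6) gives $e>0$ on $(0,1]$ and $e(1)\ge X-0.64>1/2$. The bound for $u>1$ then keeps $e>1/2$ up to $\xi=2X$. So $Y\ge X$, a contradiction.

If $X\le1.15$, multiply (6) by $\exp(0.17\xi)$ and integrate over the swing $[0,\xi_0]$. The mean of $\xi$ with this weight is at most $\xi_0/2+0.17\xi_0^2/12$, because $\coth a-1/a\le a/3$. Hence $X\le0.555Z+0.016Z^2$, and

$$Y\ge0.445Z-0.016Z^2\ge0.41Z.$$

Now (5) gives $Z\ge1.032Z-0.006Z^2>Z$, again a contradiction. Therefore $X=0$, and then $Y=0$. ∎

## 3. EFFECT OF NOISE ON THE SURFACE

In [3] the noise is added to the displacement equation, and the velocity in the forces is replaced by the drift of $y$. In continuous time this is Eq. (2) with

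$$
B(s)=s+\sqrt{2d}\,W(s),\qquad d=pD/v_0^2,
$$

where $W$ is a standard Wiener process. A *stationary regime* is a stationary solution for which the increments of $W$ after time $s$ are independent of the past $\mathcal F_s$. Brackets denote expectations, and $\|\cdot\|_k$ is the corresponding $L^k$ norm. We write

$$
\sigma^2=\operatorname{Var}q=(p\sigma_y/v_0)^2,\qquad S=\|R\|_2,\qquad\Lambda=\min(d,\sqrt{dT}).
$$

**Theorem.** *Stationary regimes exist for all $d>0$ and $T\ge1$. Each of them has the following properties.*

*(a) For arbitrary parameters and $d\ge1$,*

$$
c\Lambda\le\sigma\le C\Lambda,\qquad\langle w^2\rangle\le Cd,\qquad\langle q_+\rangle\le C\sqrt d .
$$

*(b) For the parameters (3) and $d\le1$, we have $c\sqrt d\le\sigma\le C\sqrt d$ and $|\sigma-\sqrt{I(T)d}\,|\le Cd$, where*

$$
I(T)=\frac1\pi\int_{-\infty}^\infty\frac{(\beta^2+\omega^2)\,d\omega}{|1+\mu-\omega^2+i\beta\omega-\mu e^{-i\omega T}|^2}\in(2,15).
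$$

In physical units this gives Eq. (1). Throughout the proof we use Itô's formula, by which a function $\psi(q,w)$ has drift

$$
\mathcal L\psi=(1+w)\psi_q-(q+\beta w+F)\psi_w+d\,\psi_{qq}.
$$

### 3.1. Stationary regimes and weak noise

**Lemma 3.** *Stationary regimes exist. Each satisfies $P(R>M+a)\le Me^{-ca/d}$ for $a\ge0$, with $M=C(1+d^3)$.*

*Proof.* We use a Lyapunov function of Razumikhin type. Take a smooth $\chi(q)$ which is $0$ for $q\le0$ and $2$ for large $q$, with $0\le\chi'\le\beta/2$. Put $V^2=q^2+(w+\chi)^2$, so that $|V-R|\le2$. Then

$$
\mathcal L\tfrac{V^2}2=(1-\chi)q+(w+\chi)\big[(1+w)\chi'-\beta w-F\big]+d\big[1+\chi'^2+(w+\chi)\chi''\big].
$$

The terms without $F$ total at most $-V+C(1+d^2)$. The term $-(w+\chi)F$ can be positive only if $q>0$ and $-\chi<w\le0$. In that case $q_T-q\le V_T-V+2$, so the term is at most $C+C(V_T-V)_+^3$.

Let $\Psi=\int_0^Vre^{\theta r}dr$ with $1/\theta=(2+\beta^2/2)d$. The additional Itô term is at most $Ve^{\theta V}/2$. Using $a_+^3\le6\theta^{-3}e^{\theta a}$, we obtain

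$$
\mathcal L\Psi\le e^{\theta V}\big[-V/2+C(1+d^2)\big]+Cd^3e^{\theta V_T}.
$$

The time integral of $e^{\theta V_T}$ exceeds that of $e^{\theta V}$ by at most a term fixed by the initial history. By stopping and Fatou's lemma, $\int_0^t\langle e^{\theta V}(V-M_0)\rangle ds$ is therefore bounded above in $t$, with $M_0=C(1+d^3)$. So for every initial history

$$
\limsup_{t\to\infty}\frac1t\int_0^t\langle e^{\theta V}\rangle ds\le(M_0+1)e^{\theta(M_0+1)}.\tag{7}
$$

By (7), Lemma 1(i) and Eq. (2), the time-averaged laws of the history are tight. The history process is Feller by Lemma 1, so the limit points are stationary by the Krylov–Bogoliubov theorem [12]. For any stationary regime, apply (7) conditionally on the history to bounded truncations of $e^{\theta V}$. This bounds $\langle e^{\theta V}\rangle$ by the right side of (7). Markov's inequality completes the proof. ∎

*Proof of part (b).* We first show that, for every $\delta>0$,

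$$
P(|x|+|u|>\delta)\le C_\delta e^{-c_\delta/d}.\tag{8}
$$

By Lemma 3 there is a constant $M_1$ with $P(R>M_1)\le Ce^{-c/d}$. For an integer $n$ consider two conditions:

- $R(i-kT)\le M_1$ for all integers $|i|\le n$ and $0\le k\le n$.
- $\sqrt{2d}\,W$ oscillates by at most $1/n$ on each interval $[-kT-n,-kT+n]$, $0\le k\le n$.

For some $n=n(\delta)$, independent of $T$, they imply $|x(0)|+|u(0)|\le\delta$. Otherwise, take counterexamples with $n\to\infty$. By Lemma 1(i) and the Arzelà–Ascoli theorem, their passes $(x,u)(\cdot-kT)$ converge along a subsequence to a non-zero bounded chain, contrary to Lemma 2. For fixed $n$ the conditions fail with exponentially small probability, which proves (8).

Now write

$$
dx=u\,ds+\sqrt{2d}\,dW,\qquad u'=-\beta u-(1+\mu)x+\mu x_T+Q .
$$

Here $|Q|\le C(\varrho^2+\varrho^5)$ with $\varrho=|x|+|x_T|+|u|$. The impulse response $\Omega^{-1}e^{-\beta s/2}\sin\Omega s$ has $L^1$ norm at most $2/(\beta\Omega)$, and $2\mu/(\beta\Omega)<0.45$. Variation of constants and stationarity thus give $\|\varrho\|_4\le C\sqrt d+C\|Q\|_4$.

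By (8) and Lemma 3, $\|Q\|_4\le C\delta\|\varrho\|_4+C_\delta e^{-c_\delta/d}$. Choosing $\delta$ small yields $\|\varrho\|_4\le C\sqrt d$, and then $\|Q\|_2\le Cd$.

The same contraction shows that the equation with $Q=0$ has a stationary solution $x_{\rm lin}$ driven by $W$, and that $\|x-x_{\rm lin}\|_2\le Cd$. By the usual spectral formula its variance is $I(T)d$. Without the term $\mu e^{-i\omega T}$, the value of $I$ would be $(1+\beta^2/(1+\mu))/\beta\approx4.36$. That term changes the modulus in the denominator by a factor between $0.55$ and $1.45$, so $2<I(T)<15$.

Finally, in any stationary regime $\langle\mathcal L(q-\langle q\rangle)^2\rangle=0$. The Cauchy–Schwarz inequality then gives

$$
d\le\sigma\,\|1+w\|_2.\tag{9}
$$

Since $\|u\|_2\le C\sqrt d$, it follows that $\sigma\ge c\sqrt d$. ∎

### 3.2. Upper bounds for stronger noise

For $d$ in any fixed interval $[1,d_0]$, part (a) follows from Lemma 3 and Eq. (9). From now on $d$ is larger than a sufficiently large constant.

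Put $\Pi=\beta w^2+Fw$ and $A_k=\langle|q|^k|w|\rangle$. Since $\langle w\rangle=-1$, we have $S\ge1$.

**Lemma 4.** *We have*

$$
\beta\langle w^2\rangle\le\langle\Pi\rangle\le S+d,\qquad 0\le\langle R\Pi\rangle\le\langle Rq\rangle+2dS,
$$

$$
A_1\le C(S+d),\qquad A_2\le CS(S+d).
$$

*Proof.* All moments are finite by Lemma 3, so $\langle\mathcal L\psi\rangle=0$ for each function $\psi$ below. The choices $R^2/2$ and $R^3/3$ give the first line. The choice $qw|w|/2$ gives $A_2\le\langle R\Pi\rangle+\frac12\langle(1+R)w^2\rangle$.

Next take $\psi=qw|w|/\rho$ with $\rho^2=R^2+d$. Then

$$
\psi_w=\frac{q|w|}\rho\Big(2-\frac{w^2}{\rho^2}\Big),\qquad|\psi_q|\le\frac{w^2}\rho,\qquad|\psi_{qq}|\le\frac{3w^2}{\rho^2}.
$$

Hence $\langle q^2|w|/\rho\rangle\le2\langle\Pi\rangle+5\langle w^2\rangle$. It remains to note that $|qw|\le\rho|w|\le q^2|w|/\rho+w^2+d$. ∎

The next lemma compares two consecutive passes. Fresh noise separates them, whereas contact loss stops the new pass from staying far above the old one.

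**Lemma 5.** *For $k=1,2$ we have $\sqrt d\,\langle q_+^k\rangle\le CH_k$, where $H_k=A_k+d^{(k+1)/2}$.*

*Proof.* Put $\Phi(q)=q_+^{k+1}$. Apply Lemma 1 on $[0,\tau]$, $\tau\le1$, and set $\Gamma=N+C_\tau J+1/\varepsilon$ with $C_\tau\ge1$. Let $\Gamma_T$ be the same quantity for the previous pass. Either the tool is out of contact throughout $[0,\tau]$, or $q<q_T+1/\varepsilon$ at some instant. Hence

$$
|q(0)|\le\Gamma\qquad\text{or}\qquad q(0)-\Gamma\le q_T(0)+\Gamma_T.\tag{10}
$$

In both cases $\Phi(q(0)-\Gamma)\le\Phi(q_T(0)+\Gamma_T)$. Shifting the argument $a$ of $\Phi$ by $\pm\Gamma$ changes its value by at most $C\Gamma(a_+^k+\Gamma^k)$.

By stationarity $\Phi(q)-\Phi(q_T)$ has mean zero, so its mean modulus is twice the mean of its positive part. Lemma 1(ii) and the independence of $N$ from $q_0$ now give

$$
\langle|\Phi(q)-\Phi(q_T)|\rangle\le C_\tau H_k+C(1+\sqrt{d\tau})\langle q_+^k\rangle,\tag{11}
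$$

with $C$ independent of $\tau$.

For a lower bound, use Lemma 1 on $[0,1]$. By Taylor's formula, $\Phi(q(1))$ differs from $\Phi(q_0)+\Phi'(q_0)B(1)$ by at most

$$
C(q_0)_+^kJ+C\big((q_0)_++J+N\big)^{k-1}(J+N)^2 .
$$

The mean of this error is at most $CH_k$, plus $Cd\langle q_+\rangle$ when $k=2$. The last term is bounded by an expression of the form on the right of (11), by Young's inequality.

Since $T\ge1$, the value $q_T(1)$ is $\mathcal F_0$-measurable. Also $\langle|a+bW(1)|\rangle\ge|b|\sqrt{2/\pi}$ for all constants $a,b$. Conditioning on $\mathcal F_0$ and using (11) at time $1$, we get

$$
\sqrt d\,\langle q_+^k\rangle\le C_\tau H_k+C(1+\sqrt{d\tau})\langle q_+^k\rangle .
$$

Choose $\tau$ small and then $d$ large. ∎

*Proof of the upper bounds in (a).* Suppose $S\ge d$. Lemmas 4 and 5 give $\langle q_+^2\rangle\le CS^2/\sqrt d+Cd\le S^2/16$. By Lemma 4,

$$
\langle q^2\rangle\le\langle R|q|\rangle\le2\langle Rq_+\rangle+2dS\le S^2/2+2dS,\qquad\langle w^2\rangle\le2S/\beta .
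$$

Thus $S\le Cd$ in all cases. Lemmas 4 and 5 then give

$$
\langle w^2\rangle\le Cd,\qquad A_1\le Cd,\qquad A_2\le CdS,\qquad\langle q_+\rangle\le C\sqrt d.\tag{12}
$$

It remains to treat $d\ge T$, where $\Lambda=\sqrt{dT}\ge\max(T,1/\varepsilon)$. Use Lemma 1 on $[0,2T]$. Consider the event

$$|\sqrt{2d}\,W(s)-3\Lambda s/T|\le\Lambda/2\qquad\text{for all }s\in[0,2T].$$

It is independent of $\mathcal F_0$, and by scaling its probability is a positive absolute constant. On it $N\le9\Lambda$, and $B(s)-B(s-T)\ge2\Lambda$ for $s\in[T,2T]$.

If also $J\le\Lambda/2$, then $q-q_T\ge\Lambda$ on $[T,2T]$. Contact is lost there, and Lemma 1(iii) with $\tau=1$ gives $|q_0|\le C\Lambda$. Consequently $J>\Lambda/2$ whenever the event occurs and $|q_0|>C\Lambda$. By Lemma 1(ii) and (12),

$$
c\Lambda\big(\langle q^2\rangle-C\Lambda^2\big)\le\langle Jq_0^2\rangle\le C(TA_2+\Lambda^3)\le C(\Lambda^2S+\Lambda^3).
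$$

As $\langle w^2\rangle\le C\Lambda^2$, we conclude that $\sigma\le S\le C\Lambda$. ∎

### 3.3. Lower bound for stronger noise

When the tool lies well below the previous surface, friction prevents the spring from restoring it. We show that such states are frequent, and that they start long excursions too often for the displacement to stay much smaller than $\Lambda$.

**Lemma 6.** *There are constants $\eta,p_0>0$ such that either $P(|q|\ge\Lambda)\ge1/6$, or the event*

$$
\mathcal M=\{q\le-\sqrt d,\ \ |w|\le|q|,\ \ R_T\le(1-\eta)|q|\}
$$

*has probability at least $p_0$.*

*Proof.* Assume $P(|q|\ge\Lambda)<1/6$. Put $a=L\sqrt d$. The large constant $L$ and the constant $\eta\le1/4$ are fixed in the second case.

*Case 1: $P(R\le2a)\ge2/3$.* The event $\{R(0)\le2a,\ R_T(1/16)\le2a\}$ belongs to $\mathcal F_0$ and has probability at least $1/3$. Independently, with probability at least $c(L)$, we have $B(1/16)\le-16a$ and $N\le32a$ on $[0,1/16]$. Lemma 1(i) then gives $q\le-12a$ and $|w|\le4a$ at time $1/16$, so $\mathcal M$ holds at that time.

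*Case 2: $P(R>2a)>1/3$.* By (12), $P(a\le|q|<\Lambda)\ge1/8$ for large $L$. Let $r$ run over the numbers $2^ja<\Lambda$, $j\ge0$. For each $r$ use the interval $[0,\ell]$ with $\ell=\delta r^2/d\le T$. Here $\delta$ is small and $\eta=\sqrt\delta/16$.

Given $\mathcal F_0$, the variable $q_0+B(\ell)-q_T(\ell)$ is Gaussian with variance $2\delta r^2$. Its modulus is therefore at least $7\eta r$ with probability at least $3/4$. Since $\ell\le\delta r$, also $N\le r/4$ with probability at least $3/4$.

If both events occur, $r\le|q_0|<2r$ and $J\le\eta r$, then at time $\ell$

$$
r/2\le|q|\le3r,\qquad|q-q_T|\ge6\eta r\ge2\eta|q|.
$$

If instead $J>\eta r$, then $|q|\in[r/2,3r]$ until $|\int_0^sw|$ first reaches $\eta r$. By Markov's inequality this exception has probability at most

$$
\frac{\ell}{\eta r}\big\langle|w|\,1_{r/2\le|q|\le3r}\big\rangle\le\frac{2\delta}{\eta d}\big\langle|qw|\,1_{r/2\le|q|\le3r}\big\rangle .
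$$

Each value of $|q|$ lies in at most three of these intervals. So the exceptions total at most $6\delta A_1/(\eta d)\le C\sqrt\delta$. Fix $\delta$, independently of $L$, so that this is at most $1/32$. Summing over $r$ gives

$$
P\big(|q|\ge a/2,\ |q-q_T|\ge2\eta|q|\big)\ge\tfrac13\big(\tfrac1{16}-\tfrac1{32}\big)=\tfrac1{96}.\tag{13}
$$

Take $\tau=1$ in (10). By (12), each of $q_+$, $(q_T)_+$, $|w|$, $|w_T|$, $\Gamma$, $\Gamma_T$ has mean at most $C\sqrt d$. For large $L$, all six are below $\eta a/2$ outside an event of probability $1/192$.

On what remains of the event in (13) we have $q<0$, and (10) excludes $q-q_T\ge2\eta|q|$. Thus $q_T-q\ge2\eta|q|$. It follows that $|q_T|\le(1-2\eta)|q|$ and $|w|,|w_T|\le\eta|q|$, which gives $\mathcal M$. ∎

Fix $\kappa\in(1,2^{1/3}]$ with $\kappa^4(1-\eta)\le1$, and call the integer powers of $\kappa$ *levels*. Let $U(\lambda,t)$ be the event that, within $[0,t\lambda^2/d]$, the amplitude $R$ is at most $\lambda/\kappa$ at some instant and at least $\lambda$ at a later one. Let $U_T(\lambda,t)$ be the same event for $R_T$.

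**Lemma 7.** *The sum of $P(U(\lambda,t))$ over all levels $\lambda\le d$ is at most $Ct$.*

*Proof.* Take a smooth nondecreasing $\phi$ equal to $0$ below $1/\kappa$ and to $1$ above $1$. Since $\Pi\ge0$ and $\lambda\le d$,

$$\mathcal L\phi(R/\lambda)\le Cd\lambda^{-2}\,1_{\lambda/\kappa<R<\lambda}.$$

Apply Itô's formula between the first time that $R\le\lambda/\kappa$ and the next time that $R\ge\lambda$, both truncated at $t\lambda^2/d$. This gives $P(U(\lambda,t))\le Ct\,P(\lambda/\kappa<R<\lambda)$. The events on the right are disjoint. ∎

**Lemma 8.** *We have $P(|q|\ge c\Lambda)\ge c$.*

*Proof.* By Lemma 6 we may assume that $\mathcal M$ holds at time $0$ with probability at least $p_0$. On $\mathcal M$ let $r$ be the level with $\kappa^2r\le|q_0|<\kappa^3r$. Then

$$r>\sqrt d/2,\qquad |w(0)|\le2r,\qquad R(0)<3r,\qquad R_T(0)\le r/\kappa.$$

Fix a level $b\ge\max(2,2/c_0)$, where $c_0$ is the absolute constant found in Step 2.

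*Step 1: the previous surface.* Let $\mathcal M'$ be the part of $\mathcal M$ on which, among the levels $\lambda\le\Lambda/b$,

- $U_T(\lambda,\delta)$ occurs for none;
- $U_T(\lambda,b^2)$ occurs for at most $n$.

By Lemma 7 and Markov's inequality, we can fix $\delta<1$ and $n$ so that $P(\mathcal M')\ge p_0/2$. We have $\mathcal M'\in\mathcal F_0$, because $b^2\lambda^2/d\le T$.

Let $k\ge2$ be an integer, to be chosen last. Consider only levels $r\le r_*=\Lambda/(\kappa^nb^{k+1})$. Put $r_j=b^jr$, $t_j=r_j^2/d$, and

$$
g_j=\max\Big(r_j,\ \sup_{[0,t_{j+1}]}R_T\Big),\qquad0\le j\le k .
$$

These numbers are $\mathcal F_0$-measurable. Every level $\lambda\ge r_j$ reached by $R_T$ before $t_{j+1}$ produces the event $U_T(\lambda,b^2)$. Hence on $\mathcal M'$ we have $g_j<\kappa^nr_j$ for all $j$, and $g_j=r_j$ for all but at most $n$ indices. Also $R_T<r$ on $[0,\delta t_0]$.

*Step 2: the fresh noise.* First require

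$$
B\le(\kappa^2-\kappa)r/2\ \text{ on }[0,\delta t_0],\qquad B\le-4g_0\ \text{ on }[\delta t_0,t_0].
$$

Since $t_0\le r$ and $g_0<\kappa^nr$, Brownian scaling bounds the conditional probability of this from below by a positive constant.

Next require, for $j=1,\dots,k$,

$$
B(s)-B(t_{j-1})\le2r_{j-1}\ \text{ on }[t_{j-1},t_j],\qquad B(t_j)-B(t_{j-1})\le-4g_j .
$$

The drift on this interval is at most $t_j\le r_{j-1}$. So it suffices that the Brownian increment stays below $r_{j-1}$ and ends below $-5g_j$. By the reflection principle this has probability

$$P(5g_j\le\zeta\le5g_j+2r_j/b),$$

where $\zeta$ is centred Gaussian with variance between $1.5r_j^2$ and $2r_j^2$. This is at least $c_0/b$ if $g_j=r_j$, with $c_0$ absolute. It is at least $c(\kappa,n)/b$ in every case.

The time intervals are disjoint. Hence all requirements hold with conditional probability at least $c_1(c_0/b)^k$, where $c_1>0$ does not depend on $k$.

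*Step 3: the tool follows the noise.* Suppose that $\mathcal M'$ and all the requirements hold. Then $B\le-2g_{j-1}$ on $[t_{j-1},t_j]$, and $B(t_k)\le-4r_k$.

As long as $\int_0^sw_+\le1$, we have $q\le q_0+B+1$. For large $d$ this implies

$$q<-\kappa\max(r,R_T).$$

Therefore $q_T-q\ge(1-1/\kappa)|q|$. Wherever $w>0$, the cubic term of $G$ gives $w'\le|q|-c|q|^3\le-cr^3/2$. Since $w(0)\le2r$, we get $\int_0^sw_+\le C/r\le1/2$. By continuity these bounds persist up to $t_k$.

Thus the following event occurs:

$$
E_r=\{R(0)<3r,\quad R\ge3r\text{ on }[t_1,t_k],\quad R(t_k)\ge r_k\}.
$$

Summing over the levels $r\le r_*$ gives

$$
\sum_rP(E_r)\ge c_1(c_0/b)^k\,P(\mathcal M',\,r\le r_*).\tag{14}
$$

*Step 4: counting excursions.* Shift $E_r$ in time by $it_1$, for integers $0\le i\le b^{2k-2}=t_k/t_1$. The shifted events are disjoint and equally probable, and each implies $U(r_k,2)$. By Lemma 7, $\sum_rP(E_r)\le Cb^{2-2k}$. Comparison with (14) gives

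$$
P(\mathcal M',\,r\le r_*)\le Cb^2c_1^{-1}(c_0b)^{-k}\le Cb^2c_1^{-1}2^{-k}.
$$

Fix $k$ so that this is at most $p_0/4$. Then $P(|q|\ge r_*)\ge p_0/4$, and $r_*$ is a fixed multiple of $\Lambda$. ∎

*Proof of the lower bound in (a).* Put $\bar q=\langle q\rangle$. Lemma 8 gives $\sigma^2+\bar q^2\ge c\Lambda^2$, so it suffices to show that $\sigma\ge c|\bar q|$. We may assume $\sigma\le\gamma|\bar q|$, where $\gamma$ is a small absolute constant. By (9), $\sigma>0$.

Apply $\langle\mathcal L\psi\rangle=0$ to a function of $q$ with

$$
\psi'(q)=\sigma\tanh\frac{q-\bar q}\sigma\,\tanh\frac q{\bar q}.
$$

By Chebyshev's inequality, $|q-\bar q|\le2\sigma$ with probability at least $3/4$, and $q/\bar q<0$ with probability at most $\gamma^2$. Hence

$$\langle\psi''\rangle\ge\tfrac34\operatorname{sech}^2(2)\tanh(\tfrac12)-\gamma^2-\gamma\ge c.$$

Also $|\psi'|\le\sigma\min(1,|q/\bar q|)$. Using (12) and $|\bar q|\le S\le Cd$, we obtain

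$$
cd\le|\langle(1+w)\psi'\rangle|\le\sigma\big(1+A_1/|\bar q|\big)\le C\sigma d/|\bar q| .
$$

This gives $\sigma\ge c|\bar q|$ and completes the proof of the Theorem. ∎

## 4. SUMMARY AND CONCLUSIONS

We have determined the order of the stationary surface error at every noise level in a turning model with regeneration, dry friction and contact loss.

For weak noise and the measured parameters of [3],

$$\sigma_y=\sqrt{I(p\Delta t)D/p}+O(D/v_0),$$

uniformly for $\Delta t\ge1/p$. The law $\sigma_y\asymp D/v_0$ holds between $D=v_0^2/p$ and $D=v_0^2\Delta t$, a range which widens without bound as the revolution time grows. In this range the velocity and the mean positive displacement are at most of order $\sqrt D$, so the larger error comes from excursions into the material. Beyond it the proportionality to $D$ fails, and the error is of order $\sqrt{D\Delta t}$.

Apart from the weak-noise coefficient, our constants are not sharp enough for numerical prediction. The bounds hold for every stationary regime, and we do not claim that this regime is unique. They concern the continuous-time model, whose physical accuracy is limited once the error is comparable with $h_0$. They are also not a fit to the simulations in [3], where no unit is given for $D$. With $D$ in m²/s, our weak-noise formula gives much larger errors than those reported there.
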